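\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\low}{low}

\begin{document}

\title[A short proof of the tropical dualities]{A short proof of the tropical dualities, without assuming sign-coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakanishi and Zelevinsky proved two identities between the $C$- and $G$-matrices of a skew-symmetrizable cluster algebra, assuming the sign-coherence of $c$-vectors. We give a short proof that compares the lowest monomials of the $F$-polynomials of a mutation sequence with those of the reversed sequence. The only non-routine input is the Laurent phenomenon. Sign-coherence is not assumed, and follows from the same argument.
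\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a skew-symmetrizable $n\times n$ integer matrix, placed at a vertex $t_0$ of the $n$-regular tree $\TT_n$. Let $B_t$, $C_t^{B;t_0}$ and $G_t^{B;t_0}$ be the exchange matrix, the $C$-matrix and the $G$-matrix at a vertex $t$. The definitions are recalled in Section~\ref{s:def}.

\begin{theorem}
For every such $B$ and all $t_0,t\in\TT_n$,
\begin{align}
(G_t^{B;t_0})^T&=(C_t^{-B^T;t_0})^{-1},\label{GC}\\
C_t^{B;t_0}&=(C_{t_0}^{-B_t;t})^{-1}.\label{CC}
\end{align}
Moreover, each column of $C_t^{B;t_0}$ is \emph{sign-coherent}: its entries are all $\ge0$ or all $\le0$.
\end{theorem}

\subsection*{Previous proofs}
Nakanishi and Zelevinsky \cite[Theorem~1.2]{NZ} proved \eqref{GC} and \eqref{CC} assuming sign-coherence. Under that assumption \eqref{GC} is a short induction, and the work lies in \eqref{CC}. They prove \eqref{CC} by a simultaneous induction with a formula for changing the initial seed. The inductive step moves both ends of a path and splits into two cases, one of which needs \eqref{GC} and an integrality argument. See \cite[Part~II, \S2]{Nak} for a textbook account. For skew-symmetric $B$ there are also categorical proofs, for example \cite[Lemma~5.7]{QT}. Pan \cite{Pan} extended the dualities to totally sign-skew-symmetric matrices, building on the Newton polytope theory of Li and Pan \cite{LP}.

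Sign-coherence was conjectured in \cite{FZ4}. It was proved for skew-symmetric $B$ by Derksen, Weyman and Zelevinsky \cite{DWZ}, and again by Plamondon \cite{Pla} and Nagao \cite{Nag}. The general case is due to Gross, Hacking, Keel and Kontsevich \cite{GHKK}, using scattering diagrams; see also \cite{LP}. Burcroff and Neville \cite{BN} wrote in May 2026 that ``the only known proofs rely on heavy machinery from representation theory and algebraic geometry.''

\subsection*{What is new}
The statement of the Theorem is thus known. The proof is, to my knowledge, new. It is simpler in two ways.
\begin{itemize}
\item It has no simultaneous induction, no initial-seed mutation formula and no division into cases. These are replaced by one matrix computation, \eqref{key}, and the fact that the exponents of a polynomial are nonnegative.
\item It does not use sign-coherence. So the argument of Section~\ref{s:proof} replaces both the proof in \cite{NZ} and the much longer proofs of its hypothesis.
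\end{itemize}
We use no result proved in \cite{NZ}, and we do not use positivity of the coefficients of $F$-polynomials. We do use that $F$-polynomials are polynomials. This is part of the setup of \cite{NZ}, although their induction does not need it.

The central step is the reciprocity \eqref{rec}. Related symmetries are the self-duality of $F$-matrices \cite{FuGy}, the mutation invariance of Cao's $F$-invariant \cite{Cao}, and theta reciprocity \cite{CMMM}. Those results are proved using sign-coherence or scattering diagrams; here the implication runs the other way. Our tools are standard. The matrices $E$ below come from \cite{BFZ}, and the identity \eqref{form} is the tropical form of the invariance of the cluster Poisson structure \cite{GSV,FG}. Products of the matrices $E$ along the orbit of a tropical point are studied in \cite{IK}. The enlargement in Step~0 is the usual principal extension.

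\section{Definitions and standard facts}\label{s:def}

Everything in this section is from \cite{FZ4}. Write $[a]_+=\max(a,0)$, applied entrywise to vectors. Let $e_1,\dots,e_n$ be the standard column vectors. Fix $D=\operatorname{diag}(d_1,\dots,d_n)$, with $d_i$ positive integers, such that $-B^T=DBD^{-1}$.

Each vertex $r\in\TT_n$ carries three integer matrices $B_r,C_r,G_r$ and rational functions $F_{1;r},\dots,F_{n;r}$ of $u=(u_1,\dots,u_n)$. At $t_0$ the matrices are $B,I,I$ and the functions are all $1$. Let $r,r'$ be joined by an edge labeled $k$. Write $b_j,c_j,g_j$ for the $j$th columns of $B_r,C_r,G_r$, write $b_{ij}$ for the entries of $B_r$, and use primes for the data at $r'$. Then $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and otherwise
\begin{equation}\label{Bmut}
\begin{aligned}
b'_{ij}&=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+\\
&=b_{ij}+b_{ik}[\varepsilon b_{kj}]_++[-\varepsilon b_{ik}]_+b_{kj}
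\qquad\text{for either }\varepsilon=\pm1 .
\end{aligned}
\end{equation}
All the matrices $DB_r$ are skew-symmetric. The other data change by
\begin{gather}
c'_k=-c_k,\qquad c'_j=c_j+c_k[b_{kj}]_++[-c_k]_+b_{kj}\quad(j\ne k),\label{Cmut}\\
g_k+g'_k=G_r[-b_k]_+-B[-c_k]_+,\label{Gmut}\\
F_{k;r}F_{k;r'}=u^{[c_k]_+}\prod_iF_{i;r}^{[b_{ik}]_+}+u^{[-c_k]_+}\prod_iF_{i;r}^{[-b_{ik}]_+},\label{Fmut}
\end{gather}
with $g'_j=g_j$ and $F_{j;r'}=F_{j;r}$ for $j\neq k$. By \eqref{Fmut}, each $F_{j;r}$ is a ratio of polynomials with positive coefficients, so it can be evaluated in any semifield.

A \emph{$Y$-pattern} $(y_r,B_r)$ in a semifield is a family of $n$-tuples $y_r$ related along edges by the involutive rule
\begin{equation}\label{Ymut}
y'_k=y_k^{-1},\qquad y'_j=y_j\,y_k^{[b_{kj}]_+}(y_k\oplus1)^{-b_{kj}}\quad(j\ne k).
\end{equation}

We use three facts, all proved unconditionally in \cite{FZ4}.
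\begin{itemize}
\item[(F1)] Each $F_{j;t}$ lies in $\ZZ[u_1,\dots,u_n]$ and is not divisible by any $u_i$ \cite[Propositions~3.6 and~5.2]{FZ4}.
\item[(F2)] In any $Y$-pattern with tuple $y$ at $t_0$, we have $y_{j;t}=y^{c_{j;t}}\prod_iF_{i;t}(y)^{b_{ij;t}}$, where $F_{i;t}$ is evaluated in the semifield \cite[Proposition~3.13]{FZ4}.
\item[(F3)] $G_tB_t=BC_t$ \cite[(6.14)]{FZ4}.
\end{itemize}
Apart from the Laurent phenomenon, which enters (F1), each takes only a few lines to check. The Appendix does this.

\section{Proof of the Theorem}\label{s:proof}

Fix $t$. Let $C,G,F_j$ be the data at $t$ for the initial matrix $B$ at $t_0$. Let $\bar C,\bar F_j$ be the data at $t_0$ for the initial matrix $-B_t$ at $t$.

The rules \eqref{Bmut} and \eqref{Cmut} commute with conjugating both $B_r$ and $C_r$ by $D$. Hence $C_t^{-B^T;t_0}=DCD^{-1}$, and \eqref{GC} and \eqref{CC} say that
\begin{equation}\label{goal}
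C^TDG=D,\qquad C\bar C=I .
\end{equation}

\subsection*{Step 0. We may assume that $B$ is invertible}
Replace $B$ by the invertible matrix $\left(\begin{smallmatrix}B&-I\\ I&0\end{smallmatrix}\right)$ and $D$ by $\operatorname{diag}(D,D)$, and follow the same path, whose labels are at most $n$. By \eqref{Bmut}--\eqref{Gmut}, the matrices $B_t,C,\bar C,G$ are replaced by matrices of the form
\[
\begin{pmatrix}B_t&*\\ *&*\end{pmatrix},\quad
\begin{pmatrix}C&*\\ 0&*\end{pmatrix},\quad
\begin{pmatrix}\bar C&*\\ 0&*\end{pmatrix},\quad
\begin{pmatrix}G&0\\ *&*\end{pmatrix}.
\]
So \eqref{goal} and sign-coherence pass from the larger matrices to their upper left blocks.

\subsection*{Step 1. Mutate a generic tropical point}
Call a row vector $y\in\RR^n$ \emph{generic} if its entries are linearly independent over $\QQ$. Generic vectors are dense and are permuted by $GL_n(\ZZ)$. If $y$ is generic, an integer matrix $A$ is determined by $yA$.

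We work in the semifield $\RR$ whose product is $+$ and whose sum is $\min$. For a generic vector at a vertex $r$, with $\varepsilon$ the sign of its $k$th entry, rule \eqref{Ymut} reads
\[
y'_k=-y_k,\qquad y'_j=y_j+[\varepsilon b_{kj}]_+\,y_k\quad(j\neq k).
\]
This is right multiplication by the integer matrix $E$ with $Ee_k=-e_k$ and $Ee_j=e_j+[\varepsilon b_{kj}]_+e_k$. We have $E^2=I$ and $E^TDB_rE=DB_{r'}$. Indeed, the $(i,j)$ entry of $E^TDB_rE$ is $-d_ib_{ij}$ if $k\in\{i,j\}$. Otherwise it is
\[
d_ib_{ij}+d_ib_{ik}[\varepsilon b_{kj}]_++[\varepsilon b_{ki}]_+d_kb_{kj}=d_ib'_{ij},
\]
by $d_kb_{ki}=-d_ib_{ik}$ and \eqref{Bmut}.

Now take the $Y$-pattern $(y_r,B_r)$ with a generic vector $y$ at $t_0$. The product of the matrices $E$ along the path to $t$ is a matrix $A\in GL_n(\ZZ)$, depending on $y$, with
\begin{equation}\label{form}
y_t=yA,\qquad A^TDBA=DB_t .
\end{equation}
In particular $B_t$ is invertible.

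Negating both $y_r$ and $B_r$ does not change $E$, so $(-y_r,-B_r)$ is also a $Y$-pattern. Its vector at $t$ is $z:=-yA$, and its vector at $t_0$ is $-y=zA^{-1}$. Since mutations are involutions, $y\mapsto z$ is a bijection of the set of generic vectors. So we may prescribe either $y$ or $z$.

\subsection*{Step 2. Express $A$ and $A^{-1}$ by lowest monomials}
For a nonzero polynomial $P$, let $\low_yP$ be the exponent $m\in\ZZ_{\ge0}^n$ that minimizes the number $ym$ among the monomials $u^m$ occurring in $P$. It is unique because $y$ is generic, and therefore $\low_y(PQ)=\low_yP+\low_yQ$. If $P$ has positive coefficients, its value at $y$ in our semifield is $y\low_yP$. By additivity the same holds for $F_j$, which is a ratio of two such polynomials.

Let $M=(m_{ij})$ be the matrix with columns $\low_yF_j$, and let $\bar M=(\bar m_{ij})$ be the matrix with columns $\low_z\bar F_j$. Both have nonnegative integer entries. Apply (F2) to $(y_r,B_r)$ starting from $t_0$, and to $(-y_r,-B_r)$ starting from $t$. This gives $yA=y(C+MB_t)$ and $zA^{-1}=z(\bar C-\bar MB)$. As $y$ and $z$ are generic,
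\begin{equation}\label{two}
A=C+MB_t,\qquad A^{-1}=\bar C-\bar MB .
\end{equation}

\subsection*{Step 3. Reciprocity}
We claim that, for every generic $y$,
\begin{equation}\label{rec}
d_i\,m_{ij}=d_j\,\bar m_{ji}\qquad\text{for all }i,j.
\end{equation}
By \eqref{form}, $DBA=(A^{-1})^TDB_t$. Substituting \eqref{two} and using $-B^T=DBD^{-1}$, we get
\begin{equation}\label{key}
DB\,\bigl(M-D^{-1}\bar M^TD\bigr)\,B_t=\bar C^TDB_t-DBC .
\end{equation}
The right side does not depend on $y$, and $DB$ and $B_t$ are invertible. So the number $d_im_{ij}-d_j\bar m_{ji}$ does not depend on $y$.

By (F1), each of $F_1,\dots,F_n$ has a monomial free of $u_i$. Hence, for $y$ close to $e_i^T$, row $i$ of $M$ vanishes, and our number is $\le0$. Likewise, for $z$ close to $e_j^T$, row $j$ of $\bar M$ vanishes, and our number is $\ge0$. This proves \eqref{rec}.

\subsection*{Step 4. Conclusion}
Take $z$ close to $e_j^T$ once more. Row $j$ of $\bar M$ vanishes, so by \eqref{rec} column $j$ of $M$ vanishes. That column is the exponent of a monomial occurring in $F_j$. Thus \emph{every $F_j$ has a nonzero constant term}.

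Now take a generic $y$ with positive entries. The constant terms are then the lowest monomials, so $M=0$, and $\bar M=0$ by \eqref{rec}. Then \eqref{two} becomes
\[
A=C,\qquad A^{-1}=\bar C,
\]
so $C\bar C=I$. By \eqref{form} and (F3), $DB_t=C^TDBC=C^TDGB_t$, so $C^TDG=D$. This proves \eqref{goal}.

Finally, $t$ was arbitrary, so the left side of \eqref{Fmut} is nonzero at $u=0$ for every edge. If some $c_k$ had entries of both signs, the right side would vanish at $u=0$. This proves sign-coherence. \qed

\section{A consequence and an example}

Every $F_{j;t}$ has constant term exactly $1$, as conjectured in \cite[Conjecture~5.4]{FZ4}. Indeed, $c_k$ is sign-coherent, and it is nonzero by \eqref{CC}. So one of $u^{[c_k]_+}$ and $u^{[-c_k]_+}$ equals $1$ and the other vanishes at $u=0$. The claim follows from \eqref{Fmut} by induction.

To illustrate the proof, let $B=\left(\begin{smallmatrix}0&1\\-2&0\end{smallmatrix}\right)$ and $D=\operatorname{diag}(2,1)$, and mutate at $1$ and then at $2$. Then $B_t=B$ and
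\begin{align*}
C&=\begin{pmatrix}1&-1\\2&-1\end{pmatrix},& F_1&=1+u_1,& F_2&=1+u_1+u_1u_2,\\
\bar C&=\begin{pmatrix}-1&1\\-2&1\end{pmatrix},& \bar F_1&=(1+u_2)^2+u_1u_2^2,& \bar F_2&=1+u_2 .
\end{align*}
For $y_1<0<y_2$ we find $z=(y_1-2y_2,\;y_2)$ and
\[
A=\begin{pmatrix}-1&0\\2&-1\end{pmatrix},\qquad
M=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad
\bar M=\begin{pmatrix}1&0\\2&0\end{pmatrix},
\]
in agreement with \eqref{two} and \eqref{rec}. For $y_1,y_2>0$ we find $M=\bar M=0$ and $A=C=\bar C^{-1}$.

\section*{Appendix. The standard facts}

We recall why (F1)--(F3) hold, to make plain that they do not depend on sign-coherence. Each is clear at $t_0$. We use the notation of Section~\ref{s:def} for an edge labeled $k$, and \eqref{Bmut} with $\varepsilon=1$.

\smallskip
\noindent(F1). Relation \eqref{Fmut} is the exchange relation with principal coefficients, with the initial cluster variables set to $1$. The Laurent phenomenon \cite[Theorem~3.1]{FZ1} says that each cluster variable is a Laurent polynomial in the initial cluster over the group ring of the coefficient semifield. So $F_{j;t}\in\ZZ[u_1^{\pm1},\dots,u_n^{\pm1}]$. On ratios of polynomials with positive coefficients, the order of vanishing along $u_i=0$ turns products into sums and sums into minima. Since $\min([a]_+,[-a]_+)=0$, induction with \eqref{Fmut} shows that every $F_{j;t}$ has order $0$ for every $i$. This is (F1).

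\smallskip
\noindent(F2). Put $Y_j=u^{c_j}\prod_iF_{i;r}^{b_{ij}}$ and $W=u^{[-c_k]_+}\prod_iF_{i;r}^{[-b_{ik}]_+}$. Then \eqref{Fmut} reads $F_{k;r}F_{k;r'}=W(1+Y_k)$. By \eqref{Bmut} and \eqref{Cmut}, $Y'_k=Y_k^{-1}$ and, for $j\ne k$,
\[
Y'_j=Y_jY_k^{[b_{kj}]_+}\Bigl(\frac{W}{F_{k;r}F_{k;r'}}\Bigr)^{b_{kj}}=Y_jY_k^{[b_{kj}]_+}(1+Y_k)^{-b_{kj}} .
\]
So the $Y_j$ satisfy \eqref{Ymut}. Evaluating at $u=y$ in the semifield gives (F2).

\smallskip
\noindent(F3). Suppose that $G_rb_j=Bc_j$ for all $j$. Then $G_{r'}b'_k=-G_rb_k=Bc'_k$. For $j\neq k$, \eqref{Bmut}--\eqref{Gmut} give
\[
G_{r'}b'_j=G_rb_j+[b_{kj}]_+G_rb_k+b_{kj}\bigl(G_r[-b_k]_+-g_k-g'_k\bigr)=Bc'_j .
\]

\end{document}
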